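\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cX}{{\cal X}}

\title{Closed subgroups need not be sets of synthesis \\ for Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

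\begin{abstract}
M.\ Takesaki and N.\ Tatsuuma proved that every closed subgroup of a locally compact group $G$ is a set of synthesis for the Fourier algebra $A(G)$. Whether the same holds for the Fig\`a-Talamanca--Herz algebras $A_p(G)$ is a problem going back to C.\ Herz's work of 1973. We show that it holds for no $p \neq 2$. There is a finitely generated group $\Sigma$ such that the Lie group $G = \Sigma \times \SL_3(\R)$ has a discrete subgroup that fails synthesis for $A_p(G)$ for every $p \in (1,\infty) \setminus \{2\}$.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group, and let $p \in (1,\infty)$. A closed set $E \subset G$ is a \emph{set of synthesis} for the Fig\`a-Talamanca--Herz algebra $A_p(G)$ if every function in $A_p(G)$ that vanishes on $E$ is a norm limit of functions whose supports are compact and disjoint from $E$. For $p=2$, that is, for P.\ Eymard's Fourier algebra (\cite{Eym}), a basic positive result is the subgroup theorem of M.\ Takesaki and N.\ Tatsuuma (\cite{TT}): all closed subgroups are sets of synthesis.

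The case of general $p$ is the subject of C.\ Herz's paper \cite{Her}. Herz showed that every closed subgroup is a set of \emph{local} synthesis, meaning that the approximation is possible for functions of compact support, and that amenable subgroups and normal subgroups are sets of synthesis. A.\ Derighetti later improved the local result by showing that closed subgroups are locally Ditkin sets (\cite{Der}). These results leave the global problem open. M.\ Neufang and V.\ Runde single it out in \cite{NR} as an example of what is lost when von Neumann algebras are no longer available.

In this paper, we solve the problem in the negative for all $p \neq 2$ at once (Theorem \ref{main}). The ambient group is a compactly generated, unimodular Lie group with identity component $\SL_3(\R)$, and the subgroup is discrete. We also show that, for $p \neq 2$, the map sending a closed subgroup to the weak$^\ast$ closed algebra it generates on $L_p(G)$ need not preserve intersections (Corollary \ref{inter}).

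The counterexample is carried by a convolution operator on a discrete group $H$ that is not a $p$-pseudomeasure. No such operator exists if $H$ has the approximation property (\cite{Cow}, \cite{DS}), which explains the appearance of $\SL_3(\R)$ (see \cite{LS}). However, such an operator does not by itself contradict the subgroup theorem: in a discrete group, every subgroup is a set of synthesis. What we need is an operator that is not a pseudomeasure on $H$, but \emph{becomes} one when $H$ is embedded as a closed subgroup into a larger group. We therefore build $H$ together with a homomorphism into $\SL_3(\R)$ that sends the support of the operator to infinity fast enough for the decay of matrix coefficients to take effect.

Several ideas in the construction are borrowed. The analysis on $\SL_3(\R)$, including the zigzag through the Weyl chamber, is due to V.\ Lafforgue (\cite{Laf}; see also \cite{LS} and \cite{Sal}). The telescoping scheme is modeled on the counterexamples to the approximation property by P.\ Enflo and A.\ Szankowski (\cite{Enf}, \cite{Sza}). Placing finite configurations inside a group by means of large girth is in the spirit of \cite{Gro}. The norm estimate in Section \ref{conv} follows the method of U.\ Haagerup (\cite{Haa}), which was adapted to graph products in \cite{CKL}.

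\section{Preliminaries}

\subsection{Fig\`a-Talamanca--Herz algebras}

Throughout, $p \in (1,\infty)$, and $p'$ is the conjugate exponent. Let $\lambda_p$ be the left regular representation of a locally compact group $G$ on $L_p(G)$. Then $A_p(G)$ consists of the functions
\[
  u = \sum_{k=1}^\infty \langle \lambda_p(\cdot)\xi_k, \eta_k \rangle
  \qquad\text{with}\qquad \sum_{k=1}^\infty \|\xi_k\|_p \|\eta_k\|_{p'} < \infty,
\]
and carries the quotient norm. Its dual is the algebra $\PM_p(G)$ of \emph{$p$-pseudomeasures}, the weak$^\ast$ closed linear span of $\lambda_p(G)$, via $\langle T,u\rangle = \sum_k \langle T\xi_k,\eta_k\rangle$. (In \cite{NR}, the roles of $p$ and $p'$ are exchanged, which does not affect our results.) By Herz's restriction theorem (\cite[Theorem 1]{Her}), restriction to a closed subgroup $G_0$ maps $A_p(G)$ contractively onto $A_p(G_0)$. Hence, a closed subset of $G_0$ that fails synthesis for $A_p(G_0)$ also fails it for $A_p(G)$.

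\subsection{Two norms over discrete groups}

Let $H$ be a discrete group. For a function $f$ on $H$, let $\|f\|_{\CV_p} \in [0,\infty]$ be the norm on $\ell_p(H)$ of the convolution matrix $\lambda_p(f) = [f(hk^{-1})]_{h,k}$. Equivalently, it is the norm of $[f(h^{-1}k)]_{h,k}$. For finitely supported $u$, we write $\langle f,u\rangle := \sum_h f(h)u(h)$ and, following \cite{Cow}, set
\[
  \|u\|_{\bar A_p} := \inf \Big\{ \sum_k \|\xi_k\|_p\|\eta_k\|_{p'} : u = \sum_k \check\eta_k \ast \xi_k \Big\}.
\]
Here, the sums are finite, all $\xi_k$ and $\eta_k$ are finitely supported, and $\check\eta(h) := \eta(h^{-1})$. Note that $\check\eta \ast \xi = \langle \lambda_p(\cdot)\check\xi,\check\eta\rangle$.

The hypothesis $p \neq 2$ enters our construction only through the next lemma. Extracting the linear part of a Riesz product by a contour integral is a device familiar from G.\ Pisier's work on $K$-convexity (\cite{Pis}).

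\begin{lemma} \label{riesz}
Let $p \neq 2$. Then there is $C_p > 0$ such that, for every $k$, every basis $\gamma_1,\ldots,\gamma_k$ of $(\Z/2\Z)^k$, and all $\epsilon_1,\ldots,\epsilon_k \in \{\pm 1\}$, we have $\| \sum_j \epsilon_j \delta_{\gamma_j} \|_{\bar A_p} \leq C_p$.
\end{lemma}

\begin{proof}
Let $r = \frac12$ and $|\omega| = 1$. On $\Z/2\Z$, put $\xi = (1,r\omega)$ and $\eta = (1,r^{p-1}\bar\omega)$. Then $\|\xi\|_p\|\eta\|_{p'} = 1+r^p$ and
\[
  \check\eta\ast\xi = (1+r^p)\,(1,z), \qquad\text{where}\quad z = \frac{r\omega + r^{p-1}\bar\omega}{1+r^p}.
\]
Since $r \neq r^{p-1}$, the numbers $z$ form a non-degenerate ellipse centered at $0$. Taking tensor products, we see that the convolution product $\prod_j (\delta_1 + \epsilon_j z \delta_{\gamma_j})$, where $1$ is the neutral element, has norm at most one for each $z$ on this ellipse. It is a polynomial in $z$ with linear coefficient $\sum_j \epsilon_j\delta_{\gamma_j}$, so Cauchy's formula yields the claim.
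\end{proof}

\subsection{Two estimates for $\SL_3(\R)$}

From now on, $S := \SL_3(\R)$ and $K := \mathrm{SO}(3)$, and $\|g\|$ is the operator norm of $g \in S$. We use two results of Lafforgue; proofs can be found in \cite[Section 1]{Sal}.

First, let ${\cal A}_\delta$ be the operator on $L_2({\mathbb S}^2)$ for which $({\cal A}_\delta\xi)(v)$ is the mean of $\xi$ over the circle $\{w : \langle v,w\rangle = \delta\}$. Then
\begin{equation} \label{holder}
  \|{\cal A}_\delta - {\cal A}_0\| \leq 2|\delta|^{1/2} \qquad (\delta \in [-1,1]).
\end{equation}
Second, if $\pi$ is a unitary representation of $S$ without non-zero invariant vectors, and $P_K$ is the projection onto the $K$-invariant vectors, then
\begin{equation} \label{mixing}
  \|P_K\pi(g)P_K\| \leq 100 \min\{\|g\|,\|g^{-1}\|\}^{-1/2} \leq 100\|g\|^{-1/4} \qquad (g \in S).
\end{equation}

\begin{lemma} \label{decay}
For each $p$ and each $\phi \in C_c(S)$, there are $C,\epsilon > 0$ such that
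\[
  \|\lambda_p(\phi)\lambda_p(g)\lambda_p(\phi)\| \leq C\|g\|^{-\epsilon} \qquad (g \in S).
\]
\end{lemma}

\begin{proof}
We may replace $\phi$ by a $K$-bi-invariant function in $C_c(S)$ that dominates $|\phi|$. Then $\lambda_2(\phi) = \lambda_2(\phi)P_K = P_K\lambda_2(\phi)$, so (\ref{mixing}) settles the case $p=2$. Now interpolate with the bound $\|\phi\|_1^2$ on $L_1(S)$ and $L_\infty(S)$.
\end{proof}

\section{The subgroup theorem fails for $p \neq 2$}

\begin{theorem} \label{main}
There are a finitely generated discrete group $\Sigma$ and a discrete subgroup $\Delta$ of $\Sigma \times \SL_3(\R)$ such that $\Delta$ is not a set of synthesis for $A_p(\Sigma \times \SL_3(\R))$ for any $p \in (1,\infty)\setminus\{2\}$.
\end{theorem}

We deduce this from the following proposition, whose proof occupies Sections \ref{finite} to \ref{conv}.

\begin{proposition} \label{key}
There are a countable group $H$, a homomorphism $\theta \colon H \to S$, a constant $c > 0$, and finitely supported functions $f_n$ and $u_n$ on $H$ for $n \geq n_0$, the $f_n$ having disjoint supports, such that the following hold for $f := \sum_n f_n$ and every $p \in (1,\infty)\setminus\{2\}$:
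\begin{items}
\item $\|f\|_{\CV_p} < \infty$;
\item $\big\|\,|f_n|\,\big\|_{\CV_p} = O(n^2)$, and $\|\theta(h)\| \geq ce^n$ for $h \in \supp f_n$;
\item $\sum_n \|u_n\|_{\bar A_p} < \infty$, and $\sum_n u_n = 0$ pointwise;
\item $\sum_n \langle f,u_n\rangle = -1$.
\end{items}
\end{proposition}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
Let $G := H \times S$ and $\Delta := \{(h,\theta(h)) : h \in H\}$. As $H$ embeds into a group $\Sigma$ with two generators (\cite{HNN}), it suffices to show that the discrete subgroup $\Delta$ fails synthesis for $A_p(G)$.

Identify $L_p(G)$ with $\ell_p(H,L_p(S))$, and define an invertible isometry $V$ by $(V\xi)(h) := \lambda_p(\theta(h))\xi(h)$. For a function $\psi$ on $H$ with $\|\psi\|_{\CV_p} < \infty$, we get a bounded operator
\[
  T(\psi) := V(\lambda_p(\psi) \otimes \mathrm{id})V^{-1} = \big[\psi(hk^{-1})\lambda_p(\theta(hk^{-1}))\big]_{h,k \in H}.
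\]
In particular, $T(\delta_h) = \lambda_p(h,\theta(h))$. Set $T := T(f)$.

We first show that $T \in \PM_p(G)$. For $\phi \in C_c(S)$, let $\Phi := \mathrm{id}\otimes\lambda_p(\phi) \in \PM_p(G)$. The norm of an operator matrix is at most the norm of the matrix formed by the norms of its entries. Thus (ii) and Lemma \ref{decay} give
\[
  \|\Phi T(f_n)\Phi\| = O(n^2e^{-\epsilon n}).
\]
Hence $\sum_n \Phi T(f_n)\Phi$ converges in norm to an element of $\PM_p(G)$, and comparing matrix entries shows that this element is $\Phi T\Phi$. As $\phi$ runs through an approximate identity, $\Phi T\Phi \to T$ boundedly and strongly, so $T \in \PM_p(G)$.

Next, we claim that
\begin{equation} \label{local}
  \langle T,v\rangle = \sum_{h \in H} f(h)v(h,\theta(h))
\end{equation}
for each compactly supported $v \in A_p(G)$. Such a $v$ is a finite sum of functions $\delta_h \otimes v_h$ with $v_h \in A_p(S)$. If $v_h = \sum_k\langle\lambda_p(\cdot)\zeta_k,\zeta_k'\rangle$, then $\delta_h\otimes v_h$ is represented by the vectors $\delta_1\otimes\zeta_k$ and $\delta_h\otimes\zeta_k'$. Its pairing with $T$ is therefore $f(h)v_h(\theta(h))$, which proves (\ref{local}). In particular, $T$ annihilates every compactly supported function in $A_p(G)$ that vanishes on $\Delta$.

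Finally, choose nearly optimal finite representations of all the $u_n$, and list them consecutively. By (iii) and (iv), we obtain finitely supported $\xi_k$ and $\eta_k$ on $H$ with $\sum_k\|\xi_k\|_p\|\eta_k\|_{p'} < \infty$ and
\[
  \sum_k\langle\lambda_p(h)\xi_k,\eta_k\rangle = 0 \quad (h \in H), \qquad
  \sum_k\langle\lambda_p(f)\xi_k,\eta_k\rangle = -1.
\]
Fix $\zeta \in L_p(S)$ and $\zeta' \in L_{p'}(S)$ with $\langle\zeta,\zeta'\rangle = 1$, and let
\[
  U := \sum_k \big\langle \lambda_p(\cdot)V(\xi_k\otimes\zeta),\, (V^{-1})^\ast(\eta_k\otimes\zeta') \big\rangle \in A_p(G).
\]
Then $U$ vanishes on $\Delta$. Since $T \in \PM_p(G)$, we may use this representation of $U$ to compute $\langle T,U\rangle = -1$. So $U$ is not a limit of compactly supported functions vanishing on $\Delta$.
\end{proof}

For a closed subgroup $\Delta$ of $G$, let $\PM_p(\Delta;G)$ be the weak$^\ast$ closed linear span of $\lambda_p(\Delta)$ in ${\cal B}(L_p(G))$. For $p=2$, the subgroup theorem implies that $\Delta \mapsto \PM_2(\Delta;G)$ preserves intersections. In contrast, we have:

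\begin{corollary} \label{inter}
There is a Lie group $G$ with closed subgroups $\Delta_1$ and $\Delta_2$ such that
\[
  \PM_p(\Delta_1;G)\cap\PM_p(\Delta_2;G) \neq \PM_p(\Delta_1\cap\Delta_2;G) \qquad (p \neq 2).
\]
\end{corollary}

\begin{proof}
Let $G := H\times S\times S$, and let $\Delta_1$ and $\Delta_2$ consist of the elements $(h,g,\theta(h))$ and $(h,\theta(h),g)$, respectively. Define $T$ and $U$ as above, with $(\theta,\theta)$ in place of $\theta$. Letting $\Phi$ act on the $j$-th copy of $S$ only, the same estimate shows that $T \in \PM_p(\Delta_j;G)$ for $j=1,2$. But $U$ vanishes on $\Delta_1\cap\Delta_2$, and $\langle T,U\rangle = -1$.
\end{proof}

\section{Finite matrices from a lattice in $\SL_3(\R)$} \label{finite}

We begin by transferring Lafforgue's zigzag to a lattice.

\begin{lemma} \label{zigzag}
There are $c,C>0$ and, for $n \geq 1$, finite sets $F_n \subset S$ with $|F_n| \leq C^n$, probability measures $\sigma_n^-$ and $\sigma_n^+$ on $F_n\times F_n$, and probability measures $\nu_n$ on $S$ such that:
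\begin{items}
\item the images of $\sigma_n^-$ and $\sigma_n^+$ under $(a,b)\mapsto a^{-1}b$ are $\nu_n$ and $\nu_{n+1}$, respectively;
\item $\|g\| \geq ce^n$ for $g \in \supp\nu_n$;
\item $\sigma_n^-$ and $\sigma_n^+$ have the same marginals $\mathsf p_n$ and $\mathsf q_n$, and, for all functions $\phi$ and $\psi$ on $F_n$,
\[
  \Big|\sum_{a,b}(\sigma_n^- - \sigma_n^+)(a,b)\phi(a)\psi(b)\Big| \leq 4e^{-n/2}\|\phi\|_{L_2(\mathsf p_n)}\|\psi\|_{L_2(\mathsf q_n)}.
\]
\end{items}
\end{lemma}

\begin{proof}
Let $[r,t]$ denote the $K$-double coset of those $g \in S$ with $\|g\| = e^r$ and $\|g^{-1}\| = e^t$, and let $d_t := \mathrm{diag}(e^t,e^{-t/2},e^{-t/2})$ for $t>0$. Suppose that $t/2 \leq r \leq 2t$ and that $k \in K$ has upper left entry
\[
  \delta(r,t) := \frac{\sinh(r-t/2)}{\sinh(3t/2)} \leq e^{r-2t}.
\]
Then $d_tkd_t \in [r,t]$. Indeed, $d_t$ commutes with the stabilizer in $K$ of the first basis vector, so we may take $k$ to be a rotation of the first two coordinates. The upper left $2\times2$ corner of $d_tkd_t$ is then $e^{t/2}$ times a matrix with determinant $1$ and squared Hilbert--Schmidt norm $2+4\sinh^2(r-t/2)$, and the remaining diagonal entry is $e^{-t}$. Passing to inverse transposes gives $d_t^{-1}kd_t^{-1} \in [t,r]$.

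For odd $n$, set $\Omega_n := [n,n+1]$ and $g_n := d_{n+1}$. For even $n$, set $\Omega_n := [n+1,n]$ and $g_n := d_{n+1}^{-1}$. Let $\delta_n^- := \delta(n,n+1)$ and $\delta_n^+ := \delta(n+2,n+1)$; both lie in $[0,e^{-n}]$. For $v \in {\mathbb S}^2$, choose measurably $k_v \in K$ with first column $v$. Then $g_nk_v^{-1}k_wg_n$ lies in $\Omega_n$ if $\langle v,w\rangle = \delta_n^-$, and in $\Omega_{n+1}$ if $\langle v,w\rangle = \delta_n^+$.

Let $\Gamma$ be a torsion free, cocompact lattice in $S$ (\cite{Bor}). It acts freely on $S/K$, so it has a relatively compact Borel fundamental domain $\cF = \cF K$ in $S$. Define $\pi \colon S \to \Gamma$ by $g \in \pi(g)\cF$, and let $\omega$ be uniformly distributed in $\cF$. For $a,b \in S$, the element
\[
  \pi(\omega a)^{-1}\pi(\omega b) \in \cF a^{-1}b\cF^{-1}
\]
is a function of $\Gamma\omega$. As the measure on $\Gamma\backslash S$ is $S$-invariant and $\pi$ is right $K$-invariant, its law depends only on $Ka^{-1}bK$. Let $\nu_n$ be the law belonging to $\Omega_n$. Then (ii) holds.

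Let $\sigma_n^\pm$ be the law of $(\pi(\omega k_vg_n^{-1}),\pi(\omega k_wg_n))$, where $(v,w)$ is independent of $\omega$ and uniformly distributed subject to $\langle v,w\rangle = \delta_n^\pm$. Then (i) holds. Both coordinates are elements of $\Gamma$ of norm $O(e^n)$, and a comparison of volumes shows that there are at most $C^n$ of those. Since $v$ and $w$ are each uniform on ${\mathbb S}^2$, the marginals do not depend on the sign. The estimate in (iii) follows from (\ref{holder}), applied for fixed $\omega$, and the Cauchy--Schwarz inequality.
\end{proof}

We now replace $\sigma_n^\pm$ by sets of very different densities, in such a way that the cancellation in Lemma \ref{zigzag}(iii) survives multiplication by an arbitrary bounded function of $x+y$.

\begin{proposition} \label{template}
There are positive integers $l$ and $L > l+1$ with the following property. Set
\[
  V_n := (\Z/2\Z)^{Ln}, \qquad N_n := |V_n|, \qquad \rho_n^+ := 2^{-ln}, \qquad \rho_n^- := 2^{-(l+1)n}.
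\]
Then there are measures $0 \leq \nu_n' \leq \nu_n$ with $\|\nu_n'\| \to 1$ and, for all large $n$, maps $\alpha_n,\beta_n \colon V_n \to F_n$ and disjoint sets $D_n^-,D_n^+ \subset V_n\times V_n$ such that, with
\[
  M_n := \frac{1}{\rho_n^-}1_{D_n^-} - \frac{1}{\rho_n^+}1_{D_n^+},
\]
we have:
\begin{items}
\item for each $g \in S$, the number of pairs $(x,y)$ with $\alpha_n(x)^{-1}\beta_n(y) = g$ is $\rho_n^-N_n^2\nu_n'(g)$ in $D_n^-$ and $\rho_n^+N_n^2\nu_{n+1}'(g)$ in $D_n^+$;
\item all row and column sums of $N_n^{-1}|M_n|$ are at most $5$;
\item for each $z \colon V_n \to [-1,1]$, the matrix $M_{n,z} := [N_n^{-1}M_n(x,y)z(x+y)]_{x,y}$ has norm at most $e^{-n/4}$ on $\ell_2(V_n)$.
\end{items}
\end{proposition}

\begin{proof}
Choose $l$ with $8|F_n|^2 \leq 2^{ln}$ for all $n$, let $r := 3(l+1)$, and let $L$ be sufficiently large in terms of $l$. We mostly drop the index $n$, and write $Q := 1/\rho^-$.

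Let $\mathsf p'$ and $\mathsf q'$ be the averages of $\mathsf p$ and $\mathsf q$, respectively, with the uniform distribution on $F$. The densities $P^\pm$ of $\sigma^\pm$ with respect to $\mathsf p'\otimes\mathsf q'$ are bounded by $4|F|^2$, and their integrals in either variable are at most $2$. The operator $P \colon L_2(\mathsf q') \to L_2(\mathsf p')$ with kernel $P^- - P^+$ has rank at most $Q$ and norm at most $8e^{-n/2}$.

Choose all $\alpha(x)$ and $\beta(y)$ independently, with laws $\mathsf p'$ and $\mathsf q'$. Given these, put each $(x,y)$ independently into $D^\pm$ with probability $\rho^\pm P^\pm(\alpha(x),\beta(y))$, and into neither set with the remaining probability. Then $|M| \leq Q$, and the conditional expectation of $M(x,y)$ is $(P^- - P^+)(\alpha(x),\beta(y))$. We exhibit three events whose probabilities tend to $1$.

First, given $\alpha(x)$, the variables $|M(x,y)|$ for $y \in V$ are independent, with mean at most $4$. The same is true for columns. By Hoeffding's inequality, (ii) fails with probability at most $2N\exp(-2N/Q^2)$.

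Second, divide the two numbers counted in (i) by $\rho^-N^2$ and $\rho^+N^2$. The quotients have means $\nu_n(g)$ and $\nu_{n+1}(g)$. Their variances are at most $2Q^2/N$, because pairs in different rows and columns are independent. At most $2|F|^2 \leq Q$ quotients can be non-zero. By Chebyshev's inequality, all of them are within $N^{-1/4}$ of their means, except with probability at most $2Q^3N^{-1/2}$.

Third, for $\mathbf c = (x_1,y_1,\ldots,x_r,y_r) \in V^{2r}$, let $\Pi(\mathbf c) := \prod_{i=1}^r M(x_i,y_i)M(x_{i+1},y_i)$, where $x_{r+1} = x_1$. Adding the same $h \in V$ to all coordinates of $\mathbf c$ does not change any of the sums $x_i+y_j$. Expanding the trace, we therefore obtain
\[
  \sup_z\|M_z\|^{2r} \leq \sup_z \tr\,(M_zM_z^\ast)^r \leq \Av_{\mathbf c \in V^{2r}} \Big|\Av_{h \in V}\Pi(\mathbf c+h)\Big|,
\]
where $\Av$ denotes the average. Except for a proportion of at most $r^2/N$ of all $\mathbf c$, the $x_i$ are distinct and so are the $y_i$. For such $\mathbf c$, each $\Pi(\mathbf c+h)$ has mean $\tr\,(PP^\ast)^r \leq Q(8e^{-n/2})^{2r}$. Also, $\Pi(\mathbf c+h)$ and $\Pi(\mathbf c+h')$ are independent unless $h+h'$ has the form $x_i+x_j$ or $y_i+y_j$, so the inner average has variance at most $2r^2Q^{4r}/N$. Consequently,
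\[
  {\mathbb E}\sup_z\|M_z\|^{2r} \leq Q(8e^{-n/2})^{2r} + 2r^2Q^{2r}N^{-1/2} = o(e^{-2rn/3}),
\]
and $\sup_z\|M_z\| \leq e^{-n/3}$ with probability tending to $1$.

Fix an outcome in all three events. Let $\nu_n'(g)$ be the largest multiple of $1/N_n$ not exceeding $\max\{0,\nu_n(g)-N_n^{-1/5}\}$. Then $\nu_n(g) - \nu_n'(g) \leq 2N_n^{-1/5}$, so $\|\nu_n'\| \to 1$. For large $n$, the numbers prescribed in (i) are integers, and they do not exceed the actual counts since $N_{n+1}^{-1/5} \geq N_n^{-1/4}$. We thus achieve (i) by deleting at most $3QN^{2-1/5}$ pairs from $D^-\cup D^+$. This preserves (ii), and changes each $M_z$ by a matrix of Hilbert--Schmidt norm at most $Q(3QN^{-1/5})^{1/2} \leq e^{-n}$. Hence (iii) holds as well.
\end{proof}

\section{A complex of non-positive curvature}

In this section, we glue many copies of the matrices $M_n$ together along their entries, so that entries in $D_n^+$ are matched with entries in $D_{n+1}^-$ and the gluing is otherwise as free as we need it to be.

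\subsection{Blocks and labels}

Let $b_n$ be the least power of $2$ with $b_n \geq n^2$, let $R_n := N_n^{30}$, and set
\begin{equation} \label{param}
  \mu_n := \frac{b_{n+1}\,\rho_n^+N_n}{b_n\,\rho_{n+1}^-N_{n+1}} = \frac{b_{n+1}}{b_n}\,2^{n+l+1-L}, \qquad
  \kappa_n := \frac{b_{n+1}R_{n+1}N_{n+1}}{b_nR_nN_n}.
\end{equation}
These are powers of $2$, and $(\kappa_n)$ is bounded. Fix $n_0$ such that, for $n \geq n_0$, Proposition \ref{template} applies and $\mu_n$ and $\kappa_n$ are integers dividing $N_n$. From now on, $n \geq n_0$. We replace $D_{n_0}^-$ by $\emptyset$ and $\nu_{n_0}'$ by $0$, and change $M_{n_0}$ accordingly. Proposition \ref{template} remains valid, except for (iii) when $n = n_0$.

A \emph{block} $B$ of \emph{level} $n$ is a copy of $V_n\times V_n$ together with maps $\alpha_B,\beta_B \colon V_n \to S$. Its elements are \emph{cells}, and the \emph{color} of a cell $(x,y)$ is $\alpha_B(x)^{-1}\beta_B(y)$. At each level $n$, we take two families of blocks.
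\begin{itemize}
\item There are $R_n$ \emph{main blocks}, with $\alpha_B = \alpha_n$ and $\beta_B = \beta_n$. Their cells are called \emph{incoming} if they lie in $D_n^-$, \emph{outgoing} if they lie in $D_n^+$, and \emph{idle} otherwise.
\item For each color $g$, the total number of idle cells of level $n$ and color $g$ is a multiple of $R_n$, and thus of $N_n^2$. We take just enough \emph{auxiliary blocks}, with $\alpha_B \equiv 1$ and $\beta_B \equiv g$, to provide the same number of \emph{auxiliary cells}. Altogether, there are at most $R_n$ auxiliary blocks of level $n$.
\end{itemize}

We shall partition the cells into monochromatic classes called \emph{labels}. An \emph{active label} of level $n$ consists of $\mu_n$ outgoing cells of level $n$ and $\kappa_n$ incoming cells of level $n+1$. A \emph{passive label} of level $n$ consists of one idle and one auxiliary cell of level $n$. Such partitions exist by Proposition \ref{template}(i) because, by (\ref{param}),
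\[
  \frac{R_n\rho_n^+N_n^2\nu_{n+1}'(g)}{\mu_n} = \frac{R_{n+1}\rho_{n+1}^-N_{n+1}^2\nu_{n+1}'(g)}{\kappa_n}
\]
for each $g$, and this number is an integer. The \emph{incidence graph} of a partition has the blocks and the labels as its vertices, and each cell is an edge joining its block to its label.

The next lemma uses the switching argument of P.\ Erd\H{o}s and H.\ Sachs (\cite{ES}).

\begin{lemma} \label{girth}
The partition can be chosen such that the incidence graph has no cycle of length less than $8$; in particular, it has no multiple edges.
\end{lemma}

\begin{proof}
Regard the labels as sets of empty slots. The cells of a given level, kind, and color form a \emph{batch}, which has to be mapped bijectively onto a given set of slots. We insert the batches one at a time, in order of increasing level, without creating short cycles. A non-empty batch of level $n$ has at least $R_n$ cells, and once it is inserted, all degrees are still at most $N_n^2$.

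Insert it arbitrarily, and suppose that a shortest cycle now has length $k<8$. This cycle contains a cell $c$ of the batch, say from $B$ to $s$. At most $4N_n^{18} < R_n$ edges are within distance $8$ of $c$, so the batch contains a cell $c'$, say from $B'$ to $s'$, that is farther away. Exchange the slots of $c$ and $c'$.

Consider a cycle through one of the two new edges. If it contains an old path from an end of $c$ to an end of $c'$, it is longer than $8$. Otherwise, it consists of both new edges and of old paths from $B$ to $s$ and from $B'$ to $s'$ avoiding $c$ and $c'$, so its length is at least $2k$. Thus the exchange destroys a cycle of length $k$ and creates none of length at most $k$. After finitely many exchanges, no cycle of length less than $8$ is left.
\end{proof}

\subsection{The group $\Lambda$}

Fix a partition as in Lemma \ref{girth}, and define a $2$-complex $\cX$ as follows. It has a vertex $\ast$ and, for each block $B$, a vertex $o_B$, the \emph{center} of $B$. Each label $s$ is a directed loop at $\ast$. For each block $B$ of level $n$ and each $x \in V_n$, there are two edges $\mathsf a_{B,x}$ and $\mathsf b_{B,x}$ from $o_B$ to $\ast$. For each cell $(x,y)$ of $B$, with label $s$, we attach a triangle along $\mathsf a_{B,x}\,s\,\mathsf b_{B,y}^{-1}$. All triangles are Euclidean, with legs of length one and a right angle at the center.

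Let $\Lambda := \pi_1(\cX,\ast)$; this group is countable. Assigning $\alpha_B(x)$ to $\mathsf a_{B,x}$, $\beta_B(y)$ to $\mathsf b_{B,y}$, and to each label its color, we get a homomorphism $\theta \colon \Lambda \to S$ such that $\theta(s)$ is the color of $s$.

The link of $o_B$ is a complete bipartite graph with edges of length $\pi/2$. The link of $\ast$ has edges of length $\pi/4$. Sending each of them to the cell it comes from defines a locally injective map into the incidence graph, so this link has no cycle with fewer than $8$ edges. Hence all cycles in links have length at least $2\pi$, and the universal cover $\tilde\cX$ is a $\mathrm{CAT}(0)$ space (\cite[II.5.2, II.5.6, and II.4.1]{BH}; these results require finitely many shapes of cells, but not local finiteness). In particular, geodesics in $\tilde\cX$ are unique, local geodesics are geodesics, and the angle sums of geodesic triangles and quadrilaterals are at most $\pi$ and $2\pi$, respectively.

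We identify the vertices above $\ast$ with the elements of $\Lambda$. The lifts of a label $s$ are called \emph{arrows}; they run from $q$ to $qs$ for $q \in \Lambda$. By the uniqueness of geodesics, distinct labels define distinct elements of $\Lambda$, and the $2N_n$ edges at a lifted center of level $n$ have distinct endpoints.

From now on, blocks and cells are understood to be lifted to $\tilde\cX$, unless we speak of blocks or cells \emph{of $\cX$}. The \emph{arrows of} a block are the hypotenuses of its cells. For a block $B$ of level $n$ and $i \in V_n$, the \emph{line} $(B,i)$ consists of the cells $(x,y)$ of $B$ with $x+y=i$. Form the graph whose vertices are the lines and the arrows, and in which each cell joins its line to its hypotenuse. We call its connected components \emph{towers}. A tower \emph{passes through} $B$ if it contains a line of $B$.

\begin{lemma} \label{towers}
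\begin{items}
\item Each tower is a tree and contains at most one line of each block.
\item Two distinct towers pass through at most one common block. If each two of three distinct towers pass through a common block, then these three blocks coincide.
\item Distinct arrows of the same tower have no common endpoint. If two distinct arrows have a common endpoint and belong to towers passing through a block $B$, then both are arrows of $B$.
\end{items}
\end{lemma}

\begin{proof}
Map the towers into $\tilde\cX$ by sending each line to the center of its block, each arrow to its midpoint, and each cell to the altitude joining these two points. Distinct altitudes meet at a midpoint in the angle $\pi$. At a center, they meet in the angle $\pi/2$ if their cells share a row or a column, and in the angle $\pi$ otherwise. Distinct cells of a line share neither. Hence, paths without backtracking in a tower are mapped to geodesics, which proves (i).

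If two towers pass through two distinct blocks, then both contain the geodesic between the centers. They then share a cell and are equal. Now consider three towers as in (ii). If two of the three blocks coincide, then so does the third, by what we just showed. Otherwise, the centers span a geodesic triangle with all angles at least $\pi/2$, which is impossible.

For (iii), let $e \neq e'$ be arrows with a common endpoint $q$, and with midpoints $m$ and $m'$. By the description of the link, their angle at $q$ is at least $\pi/2$, with equality only if they are arrows of a common block. If they were in the same tower, the triangle $m,q,m'$ would also have right angles at $m$ and $m'$, which is impossible. Suppose that they lie in distinct towers through a block $B$ with center $o$. Then all four angles of the quadrilateral $o,m,q,m'$ are at least $\pi/2$, and thus equal to $\pi/2$. So $e$ and $e'$ are arrows of a common block. Both towers pass through it, so it is $B$ by (ii).
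\end{proof}

\section{Convolution operators on an extension of $\Lambda$} \label{conv}

\subsection{The group $H$}

Let $m_{n_0} := 1$ and $m_{n+1} := \mu_nm_n$. By (\ref{param}),
\begin{equation} \label{growth}
  m_n = 2^{n^2/2+O(n)},
\end{equation}
whereas the number of labels of level $n$ is at most $R_nN_n^2 = 2^{O(n)}$. Set $m_B := m_n$ for a block of level $n$. For a label $s$ of level $n$, set $m_s := m_{n+1}$ if $s$ is active and $m_s := m_n$ if $s$ is passive.

We give each cell $c$ of $\cX$, and each of its lifts, an \emph{offset} $j(c)$. The $\mu_n$ outgoing cells in an active label of level $n$ receive the offsets $0,m_n,\ldots,(\mu_n-1)m_n$. All other cells have offset $0$.

Attach a copy of $\Z$ to every line and every arrow. For each cell $c$, identify $j$ in the copy of its line with $j+j(c)$ in the copy of its hypotenuse. As a tower $\tau$ is a tree, all its copies of $\Z$ are identified bijectively with a single set $J(\tau)$. The elements of the disjoint union of the sets $J(\tau)$ are called \emph{generators}; they are permuted by $\Lambda$.

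For an arrow $e$ above $s$, let $J(e)$ be the set of generators numbered $0,\ldots,m_s-1$ in the copy of $e$. Likewise, let $J(B,i)$ be the set of generators numbered $0,\ldots,m_B-1$ in the copy of the line $(B,i)$, and let $J(B) := \bigcup_i J(B,i)$. By Lemma \ref{towers}(i), this union is disjoint, and
\begin{equation} \label{trace}
  J(e)\cap J(B) = J(B,x+y) \qquad\text{if $e$ is the hypotenuse of the cell $(x,y)$ of $B$.}
\end{equation}

Let $W$ be the right-angled Coxeter group on these generators in which two generators commute precisely when they lie in a common set $J(\tau)$ or in a common set $J(B)$. Set
\[
  H := W \rtimes \Lambda,
\]
and extend $\theta$ to $H$ by making it trivial on $W$.

We need some standard facts on right-angled Coxeter groups, which follow from Tits' solution of the word problem (see \cite[Chapters 3 and 4]{Dav}). Any $k$ distinct, pairwise commuting generators form a basis of a subgroup $(\Z/2\Z)^k$. For $w \in W$, the set $C(w)$ of generators $\gamma$ for which $w\gamma$ is shorter than $w$ is finite, and its elements commute pairwise. Multiplying $w$ on the right by $k$ distinct elements of $C(w)$ shortens it by $k$. Finally,
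\begin{equation} \label{descent}
  C(w\gamma) = \{\gamma\}\cup\{\gamma' \in C(w) : \gamma'\gamma = \gamma\gamma'\} \qquad (\gamma \notin C(w)).
\end{equation}

By Lemma \ref{towers}(ii), a non-empty set of pairwise commuting generators that is not contained in any $J(\tau)$ is contained in a unique $J(B)$. We can therefore define a set $\cC(w) \supset C(w)$ as follows: $\cC(1) := \emptyset$; $\cC(w) := J(\tau)$ if $\emptyset \neq C(w) \subset J(\tau)$; and, in the remaining case, $\cC(w)$ is the set $J(B)$ containing $C(w)$.

\begin{lemma} \label{one}
For each $w \in W$ and each tower $\tau$, there is at most one $\gamma \in C(w)\cap J(\tau)$ with $\cC(w\gamma) \neq \cC(w)$.
\end{lemma}

\begin{proof}
We may suppose that $X := C(w)\cap J(\tau)$ has at least two elements. Let $w_0 := w\prod_{\gamma\in X}\gamma$ and, for $\emptyset \neq Y \subset X$, let $w_Y := w_0\prod_{\gamma\in Y}\gamma$. Then $C(w_0)\cap X = \emptyset$, and (\ref{descent}) gives
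\[
  C(w_Y) = Y\cup\{\gamma' \in C(w_0) : \gamma' \text{ commutes with all of } Y\}.
\]
Taking $Y=X$ shows that $C(w_0)\cap J(\tau) = \emptyset$.

If no element of $C(w_0)$ commutes with an element of $J(\tau)$, then $\cC(w_Y) = J(\tau)$ for all $Y$, and we are done. Suppose that some $\gamma' \in C(w_0)$ does. Then its tower and $\tau$ pass through a unique common block $B$, and the elements of $J(\tau)$ commuting with $\gamma'$ are exactly those in $J(B)$. Since the elements of $C(w_0)$ commute pairwise, Lemma \ref{towers}(ii) shows that $B$ does not depend on $\gamma'$. Thus $\cC(w_Y) = J(B)$ if $Y \subset J(B)$, and $\cC(w_Y) = J(\tau)$ otherwise. As $w = w_X$ and $w\gamma = w_{X\setminus\{\gamma\}}$, we can have $\cC(w\gamma) \neq \cC(w)$ only if $X\setminus J(B) = \{\gamma\}$.
\end{proof}

\subsection{The norm estimate}

For a label $s$ and $j \in \Z$, let $h(s,j) := \gamma s \in H$, where $\gamma$ is the generator numbered $j$ on the arrow from $1$ to $s$. These elements are pairwise distinct. For a real function $t$ on the labels, define
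\[
  f_t := \sum_s t(s)\sum_{j=0}^{m_s-1}\delta_{h(s,j)}.
\]
Given a block $B$, let $t_B$ be the matrix whose entry at a cell with label $s$ is $m_Bt(s)$. Let $\|t_B\|_{(1)}$ be the largest row or column sum of $|t_B|$. Let $\|t_B\|_{(2)}$ be the supremum of the norms on $\ell_2$ of the matrices $[t_B(x,y)z(x+y)]$, where $z$ takes values in $[-1,1]$. By Schur's test, $\|t_B\|_{(2)} \leq \|t_B\|_{(1)}$.

The point of the group $W$ is that, up to small errors, $f_t$ acts on only one block at a time:

\begin{proposition} \label{norm}
Let $p \in (1,\infty)$, and let $\vartheta := \max\{1/p,1/p'\}$. Then
\[
  \|f_t\|_{\CV_p} \leq \sup_B \|t_B\|_{(1)}^{2\vartheta-1}\|t_B\|_{(2)}^{2-2\vartheta} + \sup_s m_s|t(s)| + 2\sum_s m_s^\vartheta|t(s)|.
\]
\end{proposition}

\begin{proof}
Write the elements of $H$ as $wq$ with $w \in W$ and $q \in \Lambda$, so that $\ell_p(H) = \ell_p(\Lambda,\ell_p(W))$. For an arrow $e$ from $q$ to $qs$, let $E_e$ be the matrix unit at $(q,qs)$, and write $t(e) := t(s)$. Let $\varrho$ be the right regular representation of $W$. Then, entrywise,
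\[
  [f_t(h^{-1}k)]_{h,k} = \sum_e t(e)E_e\otimes\sum_{\gamma\in J(e)}\varrho(\gamma).
\]
We split this matrix in two, according to whether the entry of $\varrho(\gamma)$ at $(w,w\gamma)$ satisfies $\cC(w) \neq \cC(w\gamma)$ or $\cC(w) = \cC(w\gamma)$.

For fixed $e$, the entries of $\sum_{\gamma\in J(e)}\varrho(\gamma)$ of the first kind form the sum of a $0$-$1$ matrix $X_e$ and its transpose, where $X_e$ has the longer word as its row index. Each column of $X_e$ has at most $m_s$ non-zero entries and, by Lemma \ref{one}, each row has at most one. So $X_e$ and its transpose have norm at most $m_s^\vartheta$ on $\ell_p(W)$. The arrows above a fixed label form a permutation of $\Lambda$. Hence all entries of the first kind together form a matrix of norm at most $2\sum_s m_s^\vartheta|t(s)|$.

If $\cC(w) = \cC(w\gamma)$, then $\gamma$ belongs to this set, because it lies in $C(w)$ or in $C(w\gamma)$. The entries of the second kind therefore form the $\ell_p$-direct sum, over the values $\cC$ of $\cC(\cdot)$, of the compressions of
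\[
  T_\cC := \sum_e t(e)E_e\otimes\sum_{\gamma\in J(e)\cap\cC}\varrho(\gamma)
\]
to $\{wq : \cC(w) = \cC\}$. It remains to bound each $T_\cC$.

If $\cC = J(\tau)$, only arrows of $\tau$ contribute. They have no common endpoints by Lemma \ref{towers}(iii), so $\|T_\cC\| \leq \sup_s m_s|t(s)|$.

If $\cC = J(B)$, only arrows in towers through $B$ contribute. Those that are not arrows of $B$ have no common endpoints, again by Lemma \ref{towers}(iii), and contribute at most $\sup_s m_s|t(s)|$. By (\ref{trace}), the arrows of $B$ contribute the operator matrix
\[
  [t_B(x,y)Z_{x+y}]_{x,y}, \qquad\text{where}\quad Z_i := \frac{1}{m_B}\sum_{\gamma\in J(B,i)}\varrho(\gamma).
\]
Its norms on $\ell_1$ and $\ell_\infty$ are at most $\|t_B\|_{(1)}$. On $\ell_2(W)$, the $Z_i$ are commuting self-adjoint contractions, so its norm on $\ell_2$ is at most $\|t_B\|_{(2)}$ by the spectral theorem. The Riesz--Thorin theorem completes the proof.
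\end{proof}

For a block $B$ of $\cX$, writing $s(c)$ for the label of a cell $c$, we define
\[
  u_B := \sum_{c\in B}\sum_{j=0}^{m_B-1}\delta_{h(s(c),\,j(c)+j)}.
\]
For $p \neq 2$, there is a bound for $u_B$ that does not involve $m_B$:

\begin{lemma} \label{cost}
Let $p \neq 2$, and let $B$ have level $n$. Then $\|u_B\|_{\bar A_p} \leq C_pN_n$.
\end{lemma}

\begin{proof}
Lift $B$ to $\tilde\cX$, and let the hypotenuse of the cell $(x,y)$ run from $q_x$ to $q_y'$. For a character $\chi$ of $V_n$, let $v_\chi := \sum_i\chi(i)1_{J(B,i)}$. Then
\[
  u_B = \sum_{x,y}\delta_{q_x^{-1}}\ast1_{J(B,x+y)}\ast\delta_{q_y'}
  = \Av_\chi\Big(\sum_x\chi(x)\delta_{q_x^{-1}}\Big)\ast v_\chi\ast\Big(\sum_y\chi(y)\delta_{q_y'}\Big).
\]
The set $J(B)$ is a basis of an elementary abelian $2$-subgroup of $W$, and $\chi$ takes the values $\pm1$. By Lemma \ref{riesz}, $\|v_\chi\|_{\bar A_p} \leq C_p$, computed in that subgroup. In a representation of $v_\chi$ there, replace each pair $\xi,\eta$ by
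\[
  \sum_y\chi(y)\,\xi\ast\delta_{q_y'} \qquad\text{and}\qquad \sum_x\chi(x)\,\eta\ast\delta_{q_x}.
\]
This gives a representation of the term being averaged. As the $q_y'$ are distinct, and so are the $q_x$, the new vectors have norms $N_n^{1/p}\|\xi\|_p$ and $N_n^{1/p'}\|\eta\|_{p'}$.
\end{proof}

We can now finish the construction.

\begin{proof}[Proof of Proposition \emph{\ref{key}}]
Assign to the cell $(x,y)$ of a main block of level $n$ the number
\[
  (-1)^n\frac{b_n}{m_nN_n}M_n(x,y),
\]
and assign $0$ to all auxiliary cells. Both cells of a passive label receive $0$. The outgoing and the incoming cells of an active label of level $n$ receive
\[
  \frac{(-1)^{n+1}b_n}{\rho_n^+m_nN_n} \qquad\text{and}\qquad \frac{(-1)^{n+1}b_{n+1}}{\rho_{n+1}^-m_{n+1}N_{n+1}},
\]
respectively, and these numbers agree by the definition of $\mu_n$. We have thus defined a function $t$ on the labels. Let $t_n$ agree with $t$ on the labels of level $n$ and vanish elsewhere, and let $f_n := f_{t_n}$, so that $f = f_t$.

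For $s$ of level $n$, we have $m_s|t(s)| \leq b_{n+1}/(\rho_{n+1}^-N_{n+1})$, which is bounded because $L>l+1$. Since $\vartheta<1$, it follows from (\ref{growth}) that
\[
  \sum_s m_s^\vartheta|t(s)| \leq \Big(\sup_s m_s|t(s)|\Big)\sum_n R_nN_n^2\,m_{n+1}^{\vartheta-1} < \infty.
\]
For an auxiliary block, $t_B = 0$. For a main block of level $n$, Proposition \ref{template} gives $\|t_B\|_{(1)} \leq 5b_n$ and, if $n>n_0$, also $\|t_B\|_{(2)} \leq b_ne^{-n/4}$. As $b_n \leq 2n^2$, Proposition \ref{norm} yields (i).

Applied to $|t_n|$, the same proposition yields $\big\|\,|f_n|\,\big\|_{\CV_p} \leq 5b_{n+1}+O(1)$. Moreover, $\theta(h(s,j))$ is the color of $s$, which lies in $\supp\nu_{n+1}$ if $s$ is active of level $n$. By Lemma \ref{zigzag}(ii), this proves (ii).

Next, let $a_n := (-1)^n/(b_nR_nN_n)$, and set
\[
  u_n := a_n\Big(\sum_{B\text{ main}}u_B - \sum_{B\text{ auxiliary}}u_B\Big),
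\]
where the sums run over the blocks of $\cX$ of level $n$. By Lemma \ref{cost}, $\|u_n\|_{\bar A_p} \leq 2C_p/n^2$. All $u_n$ are supported by the points $h(s,j)$ with $0 \leq j < m_s$. Let $s$ have level $n$. If $s$ is passive, the value of $\sum_k u_k$ at $h(s,j)$ is $a_n-a_n = 0$. If $s$ is active, then, by the choice of the offsets, exactly one of its outgoing cells contributes, as do all of its incoming cells. The value is then $a_n+\kappa_na_{n+1} = 0$. This proves (iii).

Finally, by Proposition \ref{template}(i),
\[
  \langle f,u_n\rangle = a_nR_n\,(-1)^n\frac{b_n}{N_n}\sum_{x,y}M_n(x,y) = \frac{1}{N_n^2}\sum_{x,y}M_n(x,y) = \|\nu_n'\| - \|\nu_{n+1}'\|.
\]
Since $\nu_{n_0}' = 0$ and $\|\nu_n'\| \to 1$, these numbers sum to $-1$. This proves (iv).
\end{proof}

\begin{remark}
By Herz's restriction theorem, $\SL_3(\R)$ can be replaced in Theorem \ref{main} by any locally compact group containing it as a closed subgroup. Our examples have infinitely many connected components, and we do not know whether the subgroup theorem for $A_p(G)$ can fail for connected $G$.
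\end{remark}

\end{document}
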